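# Quasi-isometric rigidity of high-dimensional graph manifolds without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frigerio, Lafont and Sisto proved that quasi-isometries preserve the geometric decomposition of an *irreducible* high-dimensional graph manifold, and deduced a structure theorem for groups quasi-isometric to its fundamental group. We prove both results for all high-dimensional graph manifolds, however distorted their walls are. We also show that every such group acts smoothly, properly and cocompactly on a contractible manifold of the same dimension.

## 1. Introduction

A *graph manifold* of dimension $n\ge3$ is a compact connected smooth manifold $M$ obtained from finitely many *pieces* $\overline N\times\mathbb T^d$ by gluing some pairs of boundary tori. Here $N$ is a complete, non-compact, finite-volume hyperbolic manifold with toric cusps, of dimension $m=n-d\ge3$, and $\overline N$ is obtained by truncating its cusps. The numbers $m,d$ may vary from piece to piece. This is the definition of [FLS], except that we allow arbitrary gluing diffeomorphisms.

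Fix a Riemannian metric on $M$ and let $X$ be its universal cover. The lifts of the pieces are the *chambers*, and their boundary components are the *walls*. Let $\mathcal T$ be the tree whose vertices are the chambers and the walls, each chamber being joined to its walls. This is the subdivided Bass–Serre tree, with one extra leaf for each component of $\partial X$.

### Previous results

The manifold $M$ is *irreducible* if, in every gluing torus, the fibre subgroups $\mathbb Z^d$ and $\mathbb Z^{d'}$ coming from the two sides intersect trivially. Extending the 3-dimensional work of Kapovich and Leeb [KaL], Frigerio, Lafont and Sisto proved the following for irreducible graph manifolds.

* Walls and chambers are undistorted [FLS, Theorem 0.16].
* Quasi-isometries coarsely preserve walls and chambers [FLS, Theorem 0.17 and Chapter 8].
* A group quasi-isometric to $\pi_1M$ has a corresponding splitting [FLS, Theorem 0.19].

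To my knowledge these are the best results known for this class; see also the survey [Fr].

Irreducibility is a substantial restriction. If adjacent pieces have $d+d'\ge n$, no gluing satisfies it. Without it, walls can be distorted: [FLS, §2.6] gives torus bundles with unipotent monodromy, and Anosov monodromy in the same construction gives exponential distortion. The asymptotic cone arguments of [FLS] then break down.

In [FLS, §12.2] the authors record a question of Druţu and Papasoglu: if walls are only mildly distorted, what further hypotheses ensure that quasi-isometries preserve them? They pose the case of arbitrary graph manifolds as their most general and most difficult problem on quasi-isometries.

Related theorems do not cover this case. Kuzmin [Ku] treats pieces without fibres. Margolis and Nguyen [MN] treat extended admissible groups, which are modelled on 3-manifold groups. The theorems of [MSW] require the maximal vertex groups to satisfy coarse Poincaré duality. The splitting theorem of [Ma] requires an edge group to have at least three deep complementary components.

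### New results

We show that no hypothesis on the gluings is needed.

**Theorem A.** *Let $M,M'$ be any graph manifolds and let $K\ge1$. There is $R=R(M,M',K)$ with the following property. If $f:X\to X'$ is a $(K,K)$-quasi-isometry, then $\dim M=\dim M'$, and there is a unique isomorphism $f_*:\mathcal T\to\mathcal T'$, taking walls to walls and chambers to chambers, such that*
$$\operatorname{dist}_{\rm Haus}\big(f(Y),f_*Y\big)\le R$$
*for every wall or chamber $Y$.*

**Theorem B.** *Let $M$ be any graph $n$-manifold, and let $\Gamma$ be a finitely generated group quasi-isometric to $\pi_1M$.*

1. *The group $\Gamma$ acts on $\mathcal T$ with finite quotient, preserving vertex types. Wall stabilizers are virtually $\mathbb Z^{n-1}$. The stabilizer of a chamber covering $\overline N\times\mathbb T^d$ has a finite-index subgroup $H'$ that is a central extension*
$$1\to\mathbb Z^d\to H'\to\Delta\to1,$$
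*where $\Delta$ maps with finite kernel onto a finite-index subgroup of $\pi_1N$.*
2. *The group $\Gamma$ acts smoothly, properly and cocompactly on a contractible $n$-manifold, whose boundary is empty if $M$ is closed. In particular, if $\Gamma$ is torsion-free, it is the fundamental group of a compact aspherical smooth $n$-manifold.*

**Corollary C.** *Among all graph manifolds, the quasi-isometry type of $\pi_1M$ determines the tree $\mathcal T$, with each chamber labelled by its fibre dimension and the commensurability class of its hyperbolic base. It also determines whether $M$ is irreducible.*

Theorems A and B(1) remove the irreducibility hypothesis from [FLS, Theorems 0.17 and 0.19] and answer the question of Druţu and Papasoglu. Theorem B(2) goes beyond the conclusion of [FLS] even for irreducible $M$. As in the quasi-isometry theorems of [FLS], pieces with surface bases are not considered.

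### Method

Distances in a wall can be distorted, but we show that volumes in dimensions $n-1$ and $n-2$ remain under control. There are three ingredients.

* Each wall admits a retraction that contracts these volumes far from the wall (§3).
* Cycles of dimension $n-2$ can be pushed into the walls at linear cost (§4). Hence a definite part of the image of a large cube in a wall is carried by a single wall.
* A zero–one law propagates this information from one cube to the whole wall (§5).

The use of currents to study quasiflats follows Kleiner–Lang [KlL] and Huang–Kleiner–Stadler [HKS]. The use of filling estimates to constrain coarse embeddings appears in Bensaid [B]. The passage from Theorem A to Theorem B(1) follows [KaL] and [FLS].

## 2. Conventions

Put $k=n-1\ge2$. Write $\operatorname{dist}$ for the distance in $X$ and $N_r$ for closed $r$-neighbourhoods. The letter $c$ denotes constants that may change from line to line. Fix a smooth triangulation of $M$ in which the boundary tori of the pieces are subcomplexes, and lift it to $X$.

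A *neutered space* is the universal cover $B$ of some $\overline N$. It is the complement in $\mathbb H^m$ of a family of open horoballs whose mutual distances are bounded below. The following facts come from the tree-of-spaces structure and the compactness of $M$; compare [FLS, §§2.4–2.5].

* **(G1)** The space $X$ is contractible. Walls and chambers form locally finite families, and distances between distinct walls are bounded below. Each chamber has infinitely many walls and lies in a uniform neighbourhood of their union.
* **(G2)** With their path metrics, chambers are identified with products $B\times\mathbb R^d$, and walls with $\mathbb R^k$, by uniformly bilipschitz diffeomorphisms. We write $|x-y|$ for Euclidean distance in a wall. A *fibre* is a set $\{b\}\times\mathbb R^d$. Since $m\ge3$, every fibre has dimension $d\le k-2$.
* **(G3)** There is a nondecreasing function $\kappa$ such that the path metric of each wall or chamber $Y$ satisfies $\operatorname{dist}\le\operatorname{dist}_Y\le\kappa\circ\operatorname{dist}$.

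All currents are compactly supported integral currents [Fe]. We write $\|U\|$ for the mass measure of $U$ and $\mathbf M(U)$ for its mass. Push-forward of currents is denoted by $F_\#$, and push-forward of measures by $F_*$. For a current in a wall, the ambient and Euclidean mass measures are uniformly comparable by (G2), regardless of distortion.

For an integral cellular chain $S$, let $|S|$ be its $\ell^1$-norm. For simplicial chains in $X$, this is comparable to mass.

A $k$-current $U$ in $\mathbb R^k$ is given by a compactly supported, integer-valued function $u$ of bounded variation, with $\|U\|=|u|\,dx$ and $\|\partial U\|=|\nabla u|$. It satisfies the isoperimetric inequality
$$\mathbf M(U)\le c\,\mathbf M(\partial U)^{k/(k-1)}.\tag{1}$$
In particular, every $k$-cycle in $\mathbb R^k$ is zero.

## 3. Retractions onto walls

**Proposition 1.** *There are a nonincreasing function $\varphi:[0,\infty)\to(0,\infty)$ tending to $0$ and a nondecreasing function $\sigma$, depending only on $M$, such that each wall $W$ admits a locally Lipschitz retraction $\pi_W:X\to W$ with the following properties.*

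*(a) For every current $U$ of dimension $k-1$ or $k$,*
$$\|\pi_{W\#}U\|\le(\pi_W)_*\big(\varphi(\operatorname{dist}(\cdot,W))\,\|U\|\big).$$

*(b) Every wall other than $W$ is mapped into a single fibre contained in $W$.*

*(c) For $x\in W$ and $y\in X$, we have $|\pi_W(y)-x|\le\sigma(\operatorname{dist}(x,y))$.*

*Proof.* We first retract a chamber $C=B\times\mathbb R^d$ onto one of its walls $W=O\times\mathbb R^d$. Use upper half-space coordinates $(x,t)$ in which $O=\{t=1\}$ and $B\subset\{t\le1\}$. The other horoballs $H_i$ are Euclidean balls tangent to $\{t=0\}$ at points $\xi_i$.

Choose $a>0$ so that the closed hyperbolic $a$-neighbourhoods of all the horoballs are pairwise disjoint. The $a$-neighbourhood of $H_i$ is a Euclidean ball of diameter less than $1$, tangent at $\xi_i$. So $|x-\xi_i|^2\le t$ on it.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[a/2,\infty)$. Put $\chi_i=\chi(\operatorname{dist}_{\mathbb H}(\cdot,H_i))$ and
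$$p(x,t)=\Big(x+\sum_i\chi_i(x,t)(\xi_i-x),\ 1\Big).$$
Then $p:B\to O$ is a smooth retraction that is constant on every other boundary horosphere. A hyperbolic unit vector at height $t$ has Euclidean length $t$, so
$$\|Dp\|\le t+\|\chi'\|_\infty\sqrt t\le c\sqrt t .$$

Set $r_{C,W}=p\times\mathrm{id}$. This map is uniformly Lipschitz for the path metrics. In the product metric, at most $d$ singular values of its differential exceed $c\sqrt t$. Since $k-1\ge d+1$, it multiplies volumes of dimension $k-1$ or $k$ by at most $c\sqrt t$.

For each $\tau>0$, the stabilizer of $W$ acts cocompactly on $(B\cap\{t\ge\tau\})\times\mathbb R^d$. Hence $t\to0$ as the distance to $W$ tends to infinity. There are finitely many orbits of pairs $(C,W)$, so these Jacobians are bounded by $\varphi(\operatorname{dist}(\cdot,W))$ for a single function $\varphi$ as in the statement.

Now fix $W$. On the one or two chambers containing $W$, put $\pi_W=r_{C,W}$. For any other chamber $C$, let $W_C$ be its wall closest to $W$ in $\mathcal T$, and define inductively
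$$\pi_W|_C=\pi_W|_{W_C}\circ r_{C,W_C}.$$
These definitions agree along walls. The resulting map is smooth on each chamber, and so is locally Lipschitz.

By induction, each wall other than $W$, and each chamber not containing $W$, is mapped into a single fibre. This proves (b). It also shows that the Jacobians in dimensions $k-1$ and $k$ vanish on those chambers, since fibres have dimension at most $k-2$. The area formula now gives (a).

Finally, by (G1), a path of length at most $r$ starting on $W$ meets only chambers whose distance from $W$ in $\mathcal T$ is bounded in terms of $r$. On these chambers, $\pi_W$ is a composition of boundedly many uniformly Lipschitz maps. The length of the image path is therefore bounded in terms of $r$, which proves (c). ∎

## 4. Pushing cycles into the walls

**Proposition 2.** *There is $c=c(M)$ such that every simplicial $q$-cycle $S$ in $X$ with $q\ge n-2$ can be written as*
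$$S=\partial E+\sum_WS_W,\qquad |E|+\sum_W|S_W|\le c|S|,$$
*where $E$ is a simplicial chain and each $S_W$ is a simplicial cycle in the wall $W$.*

We use the following case of [FLS, Proposition 7.4], which is deduced there from [O]. It concerns a single neutered space.

> **Polygon inequality.** Let $O_1,\dots,O_s$, with $s\ge2$, be distinct boundary horospheres of $B$, indexed cyclically. Let $\gamma_i$ be a path in $B$ from $O_i$ to $O_{i+1}$. Let $\alpha_i$ be the Euclidean segment in $O_i$ joining the end of $\gamma_{i-1}$ to the start of $\gamma_i$. Then $\sum\operatorname{length}(\alpha_i)\le c(B)\sum\operatorname{length}(\gamma_i)$.

The inequality also holds for $s=1$, because nearest-point projection to a horoball is $1$-Lipschitz.

*Proof of Proposition 2.* Say that a CW pair satisfies $(L_j)$ if there is $c$ such that every relative cellular $j$-boundary $z$ equals $\partial e$ for a relative chain $e$ with $|e|\le c|z|$. Norms of relative chains count only the cells outside the subcomplex.

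**Step 1. The pair $(B,\partial B)$, with a triangulation lifted from $\overline N$, satisfies $(L_j)$ for all $j\ge1$.**

We may assume $j<m$. In this step we use Lipschitz singular chains, with volume counted with multiplicity. The geodesic cone over an $i$-cycle in $\mathbb H^m$, with $i\ge1$, has volume at most that of the cycle, because
$$\int_0^r(\sinh s/\sinh r)^i\,ds\le 1/i.$$

Represent the relative boundary $z$ by a chain with no simplices in $\partial B$. Its absolute boundary is $\partial z=\sum_Oz_O$, where $z_O$ is a boundary in the horosphere $O$ and $\sum|z_O|\le(j+1)|z|$. Let $\mathcal H$ be the union of the closed horoballs. We claim that there is a $j$-chain $y$ in $\mathcal H$ with
$$\partial y=\partial z,\qquad\operatorname{vol}(y)\le c|z|.$$

If $j\ge2$, cone each $z_O$ from a point of $O$ and use the convexity of horoballs.

If $j=1$, collapse each horosphere to a vertex in the $1$-skeleton of $B$. Each $z_O$ has coefficient sum zero, so $z$ becomes a cycle in the quotient graph. It is therefore a sum of simple loops of total length $|z|$. A loop avoiding the collapsed vertices is already closed in $B$. Any other loop passes through each collapsed vertex at most once, so the polygon inequality closes it up inside $\partial B$ at linear cost. This proves the claim.

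Coning the cycle $z-y$ gives a $(j+1)$-chain $b$ in $\mathbb H^m$ with $\partial b=z-y$ and $\operatorname{vol}(b)\le c|z|$.

Apply the Federer–Fleming radial projections to $b$ in the simplices of $B$ not contained in $\partial B$, successively in dimensions $m,m-1,\dots,j+2$. For suitable centres, each stage multiplies volume by at most a constant [E, §10.3]. These projections fix $B^{(j+1)}\cup\mathcal H$. We obtain a chain $b'$ in that set with $\partial b'=z-y$ and $\operatorname{vol}(b')\le c|z|$.

Let $e$ be the class of $b'$ in
$$H_{j+1}\big(B^{(j+1)}\cup\mathcal H,\ B^{(j)}\cup\mathcal H\big)=C_{j+1}(B,\partial B).$$
Then $\partial e=z$. The coefficient of a simplex in $e$ is the degree of $b'$ over that simplex, so $|e|\le c\operatorname{vol}(b')\le c|z|$.

**Step 2. The pair $(B\times\mathbb R^d,\partial B\times\mathbb R^d)$ satisfies $(L_q)$ for $q\ge d+1$.**

Use the product of the triangulation of $B$ and the unit cubulation of $\mathbb R^d$. Write a nonzero relative $q$-boundary as $z=\sum_\tau z_\tau\otimes\tau$, where $\tau$ runs over cubes. Let $i$ be the largest dimension of a cube with $z_\tau\ne0$.

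For $\dim\tau=i$, the chain $z_\tau$ is a relative cycle of degree $q-i\ge1$. It is in fact a relative boundary:

* If $q-i\ge2$, then $H_{q-i}(B,\partial B)=0$, since $B$ and its horospheres are contractible.
* If $q-i=1$, then $i=d$, so $\tau$ is not a proper face of any cube. Writing $z=\partial y$ then gives $z_\tau=\partial y_\tau$.

By Step 1, choose $e_\tau$ with $\partial e_\tau=z_\tau$ and $|e_\tau|\le c|z_\tau|$. The chain
$$z-\partial\sum_{\dim\tau=i}e_\tau\otimes\tau$$
is a relative boundary of norm at most $(1+2dc)|z|$, and it involves only cubes of dimension less than $i$. After at most $d+1$ such steps we reach zero. This proves $(L_q)$.

**Step 3. Conclusion.**

Property $(L_q)$ for a chamber $(C,\partial C)$ does not depend on the finite cell structure chosen on its piece. Indeed, cellular approximation gives equivariant chain maps $\alpha,\beta$ between the two relative chain complexes, and an equivariant chain homotopy $\eta$ with $\beta\alpha-1=\partial\eta+\eta\partial$. These maps are $\ell^1$-bounded, since there are finitely many orbits of cells. If $z$ is a boundary and $\alpha z=\partial e$, then $z=\partial(\beta e-\eta z)$.

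Since $q\ge n-2\ge d+1$ for every piece, all chambers satisfy $(L_q)$ for the triangulation of $X$, with a common constant. The chain complex of $X$ relative to the union of its walls is $\bigoplus_CC_*(C,\partial C)$, so this pair satisfies $(L_q)$ too.

The cycle $S$ is a boundary, because $X$ is contractible. Hence there is $E$ with $|E|\le c|S|$ such that $S-\partial E$ is supported in the walls. Walls are disjoint, so its parts $S_W$ are cycles. Finally, $\sum|S_W|\le|S|+|\partial E|\le c|S|$. ∎

## 5. A zero–one law

The next lemma concerns self-maps of $\mathbb R^k$ that strongly contract volumes of dimensions $k-1$ and $k$ wherever they are far from the identity. On large cubes, such a map acts approximately as multiplication by a single integer.

**Lemma 3.** *Given $k\ge2$, $\Lambda\ge1$, $\delta>0$ and a function $\rho:(0,1)\to(0,\infty)$, there is $L_0$ with the following property. Let $P:\mathbb R^k\to\mathbb R^k$ be locally Lipschitz and let $w:\mathbb R^k\to[0,\Lambda]$ be Borel. Assume:*

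*(i) $\|P_\#U\|\le P_*(w\|U\|)$ for all currents $U$ of dimension $k-1$ or $k$;*

*(ii) for every $\varepsilon\in(0,1)$, if $w(x)>\varepsilon$ then $|P(x)-x|<\rho(\varepsilon)$.*

*Let $L\ge L_0$, and tile $\mathbb R^k$ by the cubes of the grid $L\mathbb Z^k$. If $\mathbf M(P_\#Q)\ge\delta L^k$ for one tile $Q$, then every tile contains a point where $w\ge1/2$.*

*Proof.* Put $\eta=\min(\delta/2,1/4)$. A *box* is a tile or a union of two tiles sharing a facet. For a box $\Omega$, let $u_\Omega$ be the multiplicity function of $P_\#\Omega$. We claim that, if $L$ is large in terms of the given data, then each box has an integer $\nu_\Omega$ with
$$\|u_\Omega-\nu_\Omega\mathbf 1_\Omega\|_{L^1}\le\eta L^k.\tag{2}$$

Constants $c$ in this proof depend only on $k$ and $\Lambda$. Fix $\varepsilon\in(0,1)$, put $r=\rho(\varepsilon)$, and suppose $L\ge8r$. Let $\Omega_s$ be the set of points of $\Omega$ at distance more than $s$ from $\partial\Omega$.

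By (ii), a point of $\partial\Omega$ that is mapped into $\Omega_r$ has $w\le\varepsilon$. Applying (i) to $\partial\Omega$ gives
$$|\nabla u_\Omega|(\Omega_r)\le c\varepsilon L^{k-1}.$$
Let $\nu_\Omega$ be a median of $u_\Omega$ on $\Omega_r$. It can be taken to be an integer, since $u_\Omega$ is integer-valued. The sides of $\Omega_r$ have lengths between $L/2$ and $2L$, so the Poincaré inequality for functions of bounded variation yields
$$\int_{\Omega_r}|u_\Omega-\nu_\Omega|\le cL\,|\nabla u_\Omega|(\Omega_r)\le c\varepsilon L^k.$$
By (i) we have $\int|u_\Omega|\le2\Lambda L^k$. It follows that $|\nu_\Omega|\le c$.

Again by (ii), a point of $\Omega_{2r}$ that is mapped outside $\Omega_r$ has $w\le\varepsilon$. Applying (i) to $\Omega$ gives
$$\int_{\mathbb R^k\setminus\Omega_r}|u_\Omega|\le2\varepsilon L^k+\Lambda\operatorname{vol}(\Omega\setminus\Omega_{2r})\le2\varepsilon L^k+crL^{k-1}.$$
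Altogether,
$$\|u_\Omega-\nu_\Omega\mathbf 1_\Omega\|_{L^1}\le c(\varepsilon+r/L)L^k.$$
Choosing first $\varepsilon$ and then $L_0$ proves (2).

If $\Omega=Q_1\cup Q_2$ is a box made of two tiles, then $u_\Omega=u_{Q_1}+u_{Q_2}$. By (2),
$$|\nu_\Omega-\nu_{Q_1}|+|\nu_\Omega-\nu_{Q_2}|\le3\eta<1.$$
These numbers are integers, so $\nu_{Q_1}=\nu_{Q_2}$. Thus all tiles have the same integer $\nu$. Since $\eta<\delta$, the hypothesis and (2) give $\nu\ne0$. For every tile $Q$ we conclude that
$$\int_Qw\ge\mathbf M(P_\#Q)\ge(1-\eta)L^k\ge\tfrac34L^k.\qquad∎$$

## 6. Proof of Theorem A

In this section, *uniform* means depending only on $M,M',K$. All constants $c$ are uniform. Let $g:X'\to X$ be a quasi-inverse of $f$. By symmetry, assume $n=\dim M\ge n'=\dim M'$.

After uniformly bounded perturbations, $f$ and $g$ are uniformly Lipschitz. To arrange this, send each vertex to a vertex near its image and extend over successive skeleta, using contractibility of the target. Up to deck transformations, only finitely many extension problems arise at each stage, and we fix one Lipschitz solution for each.

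Fix a wall $W=\mathbb R^k$ of $X$. Triangulate $\mathbb R^k$ by a sufficiently fine uniform periodic subdivision of the unit cubulation. Let $\iota:\mathbb R^k\to X'$ be a simplicial approximation of $f|_W$. It is uniformly Lipschitz and uniformly close to $f|_W$. Put
$$h=\pi_W\circ g:X'\to\mathbb R^k.$$
By Proposition 1(a), for currents $U$ of dimension $k-1$ or $k$,
$$\|h_\#U\|\le c\,h_*\|U\|.\tag{3}$$
By Proposition 1(c), there is a uniform nondecreasing function $\sigma_1$ such that
$$|h(y)-x|\le\sigma_1(\operatorname{dist}(y,\iota x))\qquad(x\in\mathbb R^k,\ y\in X').\tag{4}$$

### Step 1. One wall carries a definite part of a large cube

Let $Q=[0,L]^k$, where $L$ is a large integer to be fixed in Step 2. By (4), the map $h\iota$ moves points by at most $r_0=\sigma_1(0)$. The straight-line homotopy to the identity shows that $h_\#\iota_\#Q$ has multiplicity one at almost every point of $Q$ farther than $r_0$ from $\partial Q$. Hence
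$$\mathbf M(h_\#\iota_\#Q)\ge(L-2r_0)^k.\tag{5}$$

The simplicial cycle $\iota_\#\partial Q$ has dimension $k-1\ge n'-2$ and norm at most $cL^{k-1}$. Proposition 2, applied in $X'$, gives
$$\iota_\#\partial Q=\partial E+\sum_ZS_Z,\qquad|E|+\sum_Z|S_Z|\le cL^{k-1},\tag{6}$$
where $Z$ runs over the walls of $X'$.

If $n>n'$, then each $S_Z$ vanishes, being a finite cycle of dimension at least $\dim Z$. In that case put $D_Z=0$. If $n=n'$, let $D_Z$ be the unique $k$-chain in $Z$ bounded by $S_Z$. In both cases
$$\iota_\#Q-E-\sum_ZD_Z\tag{7}$$
is a $k$-cycle. Its push-forward under any locally Lipschitz map to $\mathbb R^k$ is therefore zero.

Push (7) forward by $h$, and put $\mu_Z=\mathbf M(h_\#D_Z)$. By (3), (5) and (6),
$$\sum_Z\mu_Z\ge(L-2r_0)^k-cL^{k-1}\ge\tfrac12L^k$$
once $L$ exceeds a uniform constant. In particular, $n=n'$.

By (1) and (3), we have $\mu_Z^{(k-1)/k}\le c|S_Z|$. Using (6) again,
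$$\tfrac12L^k\le\big(\max_Z\mu_Z\big)^{1/k}\sum_Z\mu_Z^{(k-1)/k}\le c\big(\max_Z\mu_Z\big)^{1/k}L^{k-1}.$$
So there is a uniform $\delta>0$, independent of $L$, and a wall $Z$ with
$$\mathbf M(h_\#D_Z)\ge2\delta L^k.\tag{8}$$

### Step 2. All of $f(W)$ lies near $Z$

Define
$$P=h\circ\pi_Z\circ\iota:\mathbb R^k\to\mathbb R^k.$$
The retraction $\pi_Z$ fixes $D_Z$. By Proposition 1(b), it sends $k$-currents in all other walls to zero. Pushing (7) forward by $\pi_Z$ therefore gives
$$\pi_{Z\#}\iota_\#Q=D_Z+\pi_{Z\#}E.$$
By (3), (6), (8) and Proposition 1(a),
$$\mathbf M(P_\#Q)\ge2\delta L^k-cL^{k-1}\ge\delta L^k$$
once $L$ exceeds a uniform constant.

Let $\varphi'$ be the function given by Proposition 1 for $X'$. Composing the mass estimates for $\iota$, $\pi_Z$ and $h$ shows that $P$ satisfies hypothesis (i) of Lemma 3 with
$$w(x)=c\,\varphi'(\operatorname{dist}(\iota x,Z)).$$
This function has a uniform upper bound $\Lambda$.

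Suppose $w(x)>\varepsilon$. Since $\varphi'\to0$, the distance from $\iota x$ to $Z$ is bounded uniformly in terms of $\varepsilon$. By Proposition 1(c), so is the distance from $\iota x$ to $\pi_Z(\iota x)$. By (4), so is $|P(x)-x|$. Thus hypothesis (ii) holds with a uniform function $\rho$.

Although $Z$ may depend on $L$, the data $\delta,\Lambda,\rho$ do not depend on $W$, $Z$ or $L$. We can therefore fix a uniform integer $L$ that exceeds the thresholds above and the constant $L_0$ of Lemma 3.

By that lemma, every tile of side $L$ contains a point $x$ with $w(x)\ge1/2$. For such a point, $\iota x$ is uniformly close to $Z$. Since $\iota$ is uniformly Lipschitz and uniformly close to $f|_W$, we obtain
$$f(W)\subset N_{R_1}(Z)$$
for a uniform $R_1$.

### Step 3. The bijection between walls

No wall $W$ lies in a bounded neighbourhood of a different wall $W_1$. Otherwise Proposition 1(c) would make $\pi_W(W_1)$ coarsely dense in $W=\mathbb R^k$. But by Proposition 1(b) this set lies in a fibre, which is not coarsely dense.

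Apply Steps 1 and 2 to $g$ and $Z$. Then $g(Z)$ lies uniformly near a wall $W_1$. Hence $W$ lies in a bounded neighbourhood of $W_1$, and so $W_1=W$. It follows that the Hausdorff distance between $f(W)$ and $Z$ is uniformly bounded, and that $Z$ is the only wall at finite Hausdorff distance from $f(W)$.

Put $f_*W=Z$. This defines a bijection between walls, with inverse $g_*$.

### Step 4. Chambers

This step follows [FLS, §§4.3–4.4].

*Claim. Let $W_1,W_2$ be distinct walls of a chamber $C$, let $W_3$ be any third wall, and let $r>0$. Then some path from $W_1$ to $W_2$ avoids $N_r(W_3)$.*

Let $W_0=O\times\mathbb R^d$ be the wall of $C$ closest to $W_3$ in $\mathcal T$. On $C$ we have $\operatorname{dist}(\cdot,W_3)\ge\operatorname{dist}(\cdot,W_0)$. Use coordinates in which $O=\{t=1\}$, and put
$$\Sigma=(B\cap\{t=\tau\})\times\mathbb R^d.$$
The first factor is $\mathbb R^{m-1}$ minus a locally finite family of open balls with disjoint closures. It is path-connected because $m\ge3$.

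For small $\tau$, the set $\Sigma$ misses $N_r(W_0)$ by (G3), and hence misses $N_r(W_3)$. It also meets each of $W_1,W_2$ that differs from $W_0$. This proves the claim unless one of them, say $W_1$, equals $W_0$.

In that case, cocompactness gives $r'$ with $W_1\subset N_{r'}(\Sigma)$. By Step 3, some point of $W_1$ is farther than $r+r'$ from $W_3$. Join this point to $\Sigma$ by a shortest path, and continue inside $\Sigma$ to $W_2$. This proves the claim.

Now let $W_1,W_2$ be distinct walls of one chamber. Suppose $f_*W_1$ and $f_*W_2$ do not lie in a common chamber. Then a third wall $f_*W_3$ meets every path between them. Take the path given by the claim, apply $f$, and join its ends to $f_*W_1$ and $f_*W_2$ by paths of uniformly bounded length. For large $r$, the result avoids $f_*W_3$, a contradiction.

Thus $f_*$, and likewise $g_*$, preserves the relation of lying in a common chamber. Since $\mathcal T$ is a tree, the maximal sets of pairwise related walls are exactly the sets of walls of chambers. So $f_*$ extends uniquely to an isomorphism $\mathcal T\to\mathcal T'$. By (G1), the Hausdorff bound for walls implies the bound for chambers. ∎

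## 7. Proof of Theorem B

We use the rigidity of a single piece. It is [FLS, Theorem 0.18], together with the more precise description proved in [FLS, §§9.1–9.3], and it rests on Schwartz's theorem [S].

> **Rigidity of a piece.** Let $H$ be a finitely generated group with a quasi-isometry to $B\times\mathbb R^d$, where $B$ covers $\overline N$. Then $H$ has a finite-index subgroup $H'$ as in Theorem B(1). Moreover, there is a homomorphism $\theta:H\to\operatorname{Isom}(\mathbb H^m)$ whose kernel is virtually $\mathbb Z^d$ and whose image is a lattice. This lattice acts cocompactly on the complement $\widehat B$ of a family of open horoballs with disjoint closures, having the same centres as those of $B$. The isometry $\theta(\gamma)$ permutes these centres as the quasi-action of $\gamma$ permutes the components of $\partial B\times\mathbb R^d$.

### Part (1)

Let $\psi:X\to\Gamma$ be a quasi-isometry. Conjugating left multiplication by $\psi$ gives a quasi-action of $\Gamma$ on $X$ by quasi-isometries with common constants. By Theorem A, including its uniqueness assertion, $\Gamma$ acts on $\mathcal T$, and there is $R$ such that
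$$\operatorname{dist}_{\rm Haus}\big(\gamma\psi(Y),\psi(\gamma Y)\big)\le R$$
for all $\gamma\in\Gamma$ and all vertices $Y$ of $\mathcal T$.

Let $\mathcal F$ be the set of vertices $Y$ for which $\psi(Y)$ meets the $R$-ball about $1$. It is finite by (G1). If $x\in\psi(Y)$, then $x^{-1}Y\in\mathcal F$. So there are finitely many orbits of vertices. Walls have valence at most two, so there are also finitely many orbits of edges.

The same observation shows that $\psi(Y)$ lies in finitely many cosets $\Gamma_Yx$ of the stabilizer $\Gamma_Y$. Conversely, $\Gamma_Yx\subset N_R(\psi(Y))$ for $x\in\psi(Y)$. Thus $\Gamma_Y$ is at finite Hausdorff distance from $\psi(Y)$.

By (G3), $\Gamma_Y$ is therefore coarsely equivalent to the geodesic space $(Y,\operatorname{dist}_Y)$. It is coarsely connected, hence finitely generated. A coarse equivalence between geodesic spaces is a quasi-isometry, so $\Gamma_Y$, with its own word metric, is quasi-isometric to $(Y,\operatorname{dist}_Y)$.

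For a wall, $\Gamma_Y$ is quasi-isometric to $\mathbb Z^{n-1}$, and so is virtually $\mathbb Z^{n-1}$ by the quasi-isometric rigidity of abelian groups (see [FLS, §9.3]). For a chamber, apply the rigidity of a piece. This proves (1).

### Part (2)

We recall the Seifert construction of Conner and Raymond [LR, Chapter 7]. Let $A\cong\mathbb Z^d$ be a normal subgroup of a group $H$, and let $H$ act on $V=A\otimes\mathbb R$ by conjugation. Suppose $H/A$ acts smoothly and properly on a manifold $Y$. A *Seifert action* of $H$ on $Y\times V$ is an action of the form
$$\gamma(y,v)=\big(\gamma y,\ \gamma\cdot v+\beta_\gamma(y)\big),$$
where each $\beta_\gamma$ is smooth and $\beta_a\equiv a$ for $a\in A$.

Such an action exists, and it is unique up to conjugation by a diffeomorphism $(y,v)\mapsto(y,v+u(y))$. Indeed, the obstructions to existence and uniqueness lie in $H^2$ and $H^1$ of $H/A$ with coefficients in $C^\infty(Y,V)$. Both groups vanish, by averaging with a smooth function whose translates form a locally finite partition of unity. A Seifert action is proper, and it is cocompact if the action on $Y$ is.

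We now build a space for each vertex of $\mathcal T$. All choices are made for orbit representatives and extended equivariantly.

For a wall $W$, the virtually $\mathbb Z^{n-1}$ group $\Gamma_W$ acts properly, cocompactly and isometrically on a Euclidean space $\mathbb E_W$ of dimension $n-1$.

For a chamber $C$, take $\theta$ and $\widehat B$ as above for $H=\Gamma_C$. The boundary horospheres of $\widehat B$ correspond equivariantly to the walls of $C$. In particular, $\ker\theta$ fixes each of these vertices of $\mathcal T$. Choose a characteristic finite-index subgroup $A\cong\mathbb Z^d$ of $\ker\theta$. After replacing $A$ by a multiple, it acts by translations on $\mathbb E_W$ for every wall $W$ of $C$. Let $\widehat C=\widehat B\times V$, with a Seifert action of $\Gamma_C$.

Let $W$ be a wall of $C$, and let $\widehat O\times V$ be the corresponding boundary component of $\widehat C$. Its stabilizer is $J=\Gamma_C\cap\Gamma_W$, which has index at most two in $\Gamma_W$. The translations of $\mathbb E_W$ given by $A$ span a subspace that we identify with $V$.

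The group $J/A$ acts properly, cocompactly and isometrically on both Euclidean spaces $\mathbb E_W/V$ and $\widehat O$. In each case the kernel is its maximal finite normal subgroup. By Bieberbach's theorem, the two actions are affinely conjugate.

Consequently, in suitable affine coordinates, the action of $J$ on $\mathbb E_W$ is a Seifert action on $\widehat O\times V$. By uniqueness of Seifert actions, there is a $J$-equivariant diffeomorphism from the boundary component $\widehat O\times V\subset\widehat C$ to $\mathbb E_W$.

Choose such a diffeomorphism for each orbit of edges of $\mathcal T$, and glue equivariantly. Each $\mathbb E_W$ is identified with one or two boundary components, so the result is an $n$-manifold. Equivariant collars give it a $\Gamma$-invariant smooth structure. Its boundary components correspond to the leaves of $\mathcal T$, so there are none if $M$ is closed.

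This manifold is a tree of contractible spaces, and hence is contractible. The action is proper and cocompact, because the vertex actions are and $\mathcal T/\Gamma$ is finite. If $\Gamma$ is torsion-free, the action is free. ∎

## 8. Proof of Corollary C

Let $f:X\to X'$ be a quasi-isometry. By Theorem A and (G3), it induces a coarse equivalence, hence a quasi-isometry, between each chamber $C$ and $f_*C$ with their path metrics. By [FLS, §9.5], pieces of the same dimension with quasi-isometric fundamental groups have equal fibre dimensions and commensurable bases. So $f_*$ preserves the labels.

Write $G_W$ for the stabilizer of a wall $W$ in $\pi_1M$. If $W\ne W_1$ are walls of the same chamber, then $G_W\cap G_{W_1}$ is the fibre subgroup of that chamber, since no nontrivial element of $\pi_1N$ preserves two distinct boundary horospheres. Thus $M$ is irreducible exactly when
$$G_{W_1}\cap G_W\cap G_{W_2}=1$$
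for every geodesic $W_1,C_1,W,C_2,W_2$ in $\mathcal T$.

By cocompactness and local finiteness of the walls, this intersection acts cocompactly on
$$N_r(W_1)\cap N_r(W)\cap N_r(W_2)$$
for every $r$. The group is torsion-free, so it is trivial exactly when all these sets are bounded. By Theorem A, this condition is preserved by $f$ and by its quasi-inverse. ∎
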